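\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\s{{\mathbb S}}
\newcommand\ib{\int_{B_R}}
\newcommand\dd{\,\mathrm{d}}

\title{A level set proof of the dual Moser--Onofri inequality\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the duality formula of Agueh, Boroushaki and Ghoussoub for the Moser--Onofri inequality in every dimension $n\geq 2$. The free energy side is a pointwise maximization. The Onofri side follows from the monotonicity of one explicit quantity along superlevel sets, which comes down to the isoperimetric inequality and the maximum of $z^{n-1}(1-z)$. The argument needs no transport map, no rearrangement and no existence theorem for extremals. It also yields the Euclidean Onofri inequality on $W^{1,n}(\R^n)$ with its best constant.
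\end{abstract}

\section{Introduction}

The inequality of Moser \cite{moser}, in the sharp form due to Onofri \cite{onofri}, reads
\begin{equation}\label{sphere}
\frac14\int_{\s^2}|\nabla u|^2\dd\omega+\int_{\s^2}u\dd\omega\geq\log\int_{\s^2}e^u\dd\omega\qquad\forall u\in H^1(\s^2),
\end{equation}
where $\mathrm{d}\omega$ is the uniform probability measure. It is the basic estimate in the problem of prescribing Gaussian curvature. Stereographic projection carries $\mathrm{d}\omega$ to the density $\mu_2(x)=\pi^{-1}(1+|x|^2)^{-2}$ on $\R^2$. Agueh, Boroushaki and Ghoussoub \cite{ABG} discovered that on each disc $B_R$ the projected inequality is dual to a problem for the free energy of a fast diffusion equation. Under suitable mass constraints,
\[
I_R(u)=\frac1{16\pi}\ib|\nabla u|^2\dd x+\ib u\dd\mu_2
\quad\text{and}\quad
J_R(\rho)=\ib\Big(\frac2{\sqrt\pi}\sqrt\rho-|y|^2\rho\Big)\dd y
\]
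satisfy $\sup\,(J_R-J_R(\mu_2))=\inf I_R=0$. Their main result, restated below as Theorem \ref{duality}, is the version of this formula in all dimensions.

There are three main approaches to such inequalities for general $n$. The proof in \cite{ABG} adapts the transport method of Cordero-Erausquin, Nazaret and Villani \cite{CNV}. It involves Brenier's theorem, the Monge--Amp\`ere equation, and an integration by parts against the optimal map with control of the boundary term. Lee \cite{lee} has recently carried this method over to submanifolds. Del Pino and Dolbeault \cite{DD} obtained the inequality on $\R^n$ as a limit of sharp Gagliardo--Nirenberg inequalities. The third approach goes back to Carleson and Chang \cite{CC} and was developed by J.~Li and Zhu \cite{JLZ} and S.~Li and Zhu \cite{SLZ}. One symmetrizes, proves a non-sharp exponential estimate, uses it to produce a minimizer, and solves the Euler--Lagrange equation. For the further proofs available when $n=2$, such as Ghigi's \cite{ghigi} by symmetrization and the Pr\'ekopa--Leindler inequality, see the survey \cite{DEJ}.

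In this paper we replace these constructions by the computation of one derivative. Take $n=2$ and a bounded function $v\geq0$ vanishing on the boundary. Let $e^{\ell(t)}$ be the mean of $e^{v-t}$ over $\{v\geq t\}$, and consider
\[
G(t)=\ell(t)-1+e^{-\ell(t)}-\frac1{16\pi}\int_{\{v\geq t\}}|\nabla v|^2\dd x .
\]
With $k=-\frac{\mathrm d}{\mathrm dt}\log|\{v\geq t\}|$ and $p=1-e^{-\ell}$, the isoperimetric inequality gives
\[
G'\geq kp^2-p+\frac1{4k}=\frac{(2kp-1)^2}{4k}\geq0 .
\]
Near the top level of $v$ the function $\ell$ tends to $0$, and one concludes that $G(0)\leq0$. This is the inequality $I_R\geq0$ in disguise. The same computation works for every $n$.

Let us say what is borrowed. The statement of Lemma \ref{main} is known: it is the local sharp inequality obtained variationally in \cite{CC,JLZ,SLZ} (see \cite[Section 3 and Corollary 2]{SLZ}). The passage from it to \eqref{sphere}, by adding the logarithm of the reference density, is in \cite{JLZ,SLZ}. The link between inequalities on balls and on $\R^n$ is studied in all dimensions by Borgia, Cingolani and Mancini \cite{BCM}. Estimate \eqref{energy} is the classical level set inequality behind symmetrization \cite{mazya,talenti}. The volume and the exponential mass of superlevel sets are familiar tools for the Liouville equation \cite{CL}. Guessing the value function of an extremal problem and verifying it by differentiation is the Bellman method, which Os\k{e}kowski \cite{ose} applied to the Bliss inequality. Our contribution is the monotonicity of $G$, which we have not found in the literature, and the resulting proof.

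Section \ref{sec2} contains the monotonicity argument, and Section \ref{sec3} the duality formula. These two sections make up the whole proof of the main theorem. In Section \ref{sec4} we derive the Onofri inequality on $\R^n$.

\section{Preliminaries}\label{sec2}

Throughout, $n\geq2$, $\omega_n$ is the area of the unit sphere of $\R^n$, and
\[
m=\frac n{n-1},\qquad \beta=\beta(n)=n^nm^{n-1}\omega_n .
\]
Apart from basic real analysis, we use only the classical isoperimetric inequality, in its functional form \cite{FF,mazya}:
\begin{equation}\label{iso}
n^{n-1}\omega_n\Big(\int_{\R^n}|f|^m\dd x\Big)^{n-1}\leq\Big(\int_{\R^n}|\nabla f|\dd x\Big)^n\qquad\forall f\in W^{1,1}(\R^n).
\end{equation}
Define
\[
\Phi(s)=\int_0^s(1-e^{-\sigma})^{n-1}\dd\sigma\quad\text{for } s\geq0,\qquad \Phi(s)=0\quad\text{for } s<0 .
\]
This function is convex and $C^1$, with $0\leq\Phi'\leq1$. Its origin is explained by \eqref{bubble} below: it is the energy of the expected extremal.

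\begin{lem}\label{main}
If $\Omega\subset\R^n$ is a bounded open set and $v\in W^{1,n}_0(\Omega)$, then
\begin{equation}\label{local}
\Phi\Big(\log\frac1{|\Omega|}\int_\Omega e^v\dd x\Big)\leq\frac1\beta\int_\Omega|\nabla v|^n\dd x .
\end{equation}
\end{lem}

\begin{proof}
Replacing $v$ by $\min(|v|,j)$ and letting $j\to\infty$, we may assume that $v\geq0$ and that $T=\operatorname{ess\,sup}v$ is finite. The case $T=0$ is trivial. For $0\leq t<T$ let $\Omega_t=\{x\in\Omega:v(x)\geq t\}$ and
\[
a(t)=|\Omega_t|,\qquad M(t)=\int_{\Omega_t}e^v\dd x,\qquad E(t)=\frac1\beta\int_{\Omega_t}|\nabla v|^n\dd x,
\]
\[
\ell(t)=\log\frac{M(t)}{a(t)}-t,\qquad G(t)=\Phi(\ell(t))-E(t).
\]
Inequality \eqref{local} says that $G(0)\leq0$. Since $0\leq\ell(t)\leq T-t$, we have $G(t)\leq T-t$. It is therefore enough to show that $G$ is nondecreasing.

Fix $t\in(0,T)$ at which the monotone functions $a$ and $E$ are differentiable; almost every $t$ qualifies. Put $k=-a'(t)/a(t)$ and $p=1-e^{-\ell(t)}\geq 0$. For small $h>0$, the function $f=\min((v-t)_+,h)$, extended by zero, equals $h$ on $\Omega_{t+h}$. Its gradient is $\nabla v$ on $\{t<v<t+h\}$ and vanishes a.e.\ elsewhere. By \eqref{iso} and H\"older's inequality,
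\[
n^{n-1}\omega_n\,h^n\,a(t+h)^{n-1}\leq\beta\,\big(E(t)-E(t+h)\big)\big(a(t)-a(t+h)\big)^{n-1}.
\]
Dividing by $h^n$ and letting $h\to0$, we find that $k>0$ and
\begin{equation}\label{energy}
-E'(t)\geq\frac1{n\,(mk)^{n-1}} .
\end{equation}
On the layer between the levels $t$ and $t\pm h$ we have $e^v=e^t+O(h)$. Hence $M'(t)=e^ta'(t)$, and
\[
\ell'(t)=\frac{M'}M-\frac{a'}a-1=-ke^{-\ell}+k-1=kp-1 .
\]
As $\Phi'(\ell)=p^{n-1}$, it follows that
\begin{equation}\label{key}
G'(t)\geq\frac1{k^{n-1}}\Big[\frac1{n\,m^{n-1}}-(kp)^{n-1}(1-kp)\Big]\geq0,
\end{equation}
because the maximum of $z^{n-1}(1-z)$ over $z\geq0$ is $1/(nm^{n-1})$, reached at $z=1/m$.

Although $G$ need not be absolutely continuous, \eqref{key} can be integrated. The mean $M/a$ of $e^v$ over $\Omega_t$ is nondecreasing in $t$, since raising $t$ discards only the lowest values of $v$. Thus $\ell(t)\geq\ell(s)-(t-s)$ for $s<t$, and $0\leq\Phi'\leq1$ gives $\Phi(\ell(t))\geq\Phi(\ell(s))-(t-s)$. So $G(t)+t$ is nondecreasing. The increment of a nondecreasing function is at least the integral of its derivative, whence $G(t)-G(s)\geq\int_s^tG'\geq0$.
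\end{proof}

\section{Euclidean $n$-dimensional Onofri inequality: a duality formula}\label{sec3}

Let $B_R$ be the ball of radius $R$ about the origin, and let ${\cal P}(\R^n)$ be the set of probability densities on $\R^n$. As in \cite{ABG}, we write
\[
\mu_n(x)=\frac n{\omega_n(1+|x|^m)^n},\qquad
\theta_R=\ib\dd\mu_n=\frac{R^n}{(1+R^m)^{n-1}},\qquad
\alpha(n)=m\Big(\frac n{\omega_n}\Big)^{1/n},
\]
where $\mathrm{d}\mu_n=\mu_n\dd x$, and
\[
H_n(u,\mu_n)=|\nabla u+\nabla\log\mu_n|^n-|\nabla\log\mu_n|^n-n|\nabla\log\mu_n|^{n-2}\,\nabla\log\mu_n\cdot\nabla u .
\]
For $n=2$ one has $H_2(u,\mu_2)=|\nabla u|^2$, $\alpha(2)=2/\sqrt\pi$ and $\beta(2)=16\pi$. The next statement therefore covers both Theorem 3.1 and Theorem 4.1 of the original arXiv version of \cite{ABG}.

\begin{thm}{\bf (Duality on balls)}\label{duality}
Let $n\geq2$ and $R>0$, and set
\begin{align*}
J_R(\rho)&=\alpha(n)\ib\rho^{\frac{n-1}n}\dd y-\ib|y|^m\rho\dd y,\\
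I_R(u)&=\frac1{\beta(n)}\ib H_n(u,\mu_n)\dd x+\ib u\dd\mu_n .
\end{align*}
Then
\begin{multline*}
\sup\Big\{J_R(\rho)-J_R(\mu_n);\ \rho\in{\cal P}(\R^n),\ \ib\rho\dd y=\theta_R\Big\}\\
=\inf\Big\{I_R(u);\ u\in W^{1,n}_0(B_R),\ \ib e^u\dd\mu_n=\theta_R\Big\}=0 .
\end{multline*}
The supremum is achieved by $\rho=\mu_n$ and the infimum by $u=0$.
\end{thm}

\begin{proof}
Both $\rho=\mu_n$ and $u=0$ are admissible and give the value $0$. We must show that $J_R(\rho)\leq J_R(\mu_n)$ and $I_R(u)\geq0$ for all admissible $\rho$ and $u$.

For fixed $y$, the concave function $r\mapsto\alpha(n)r^{1/m}-(1+|y|^m)r$ on $[0,\infty)$ has its critical point, and so its maximum, at $r=\mu_n(y)$. Integration over $B_R$ gives $J_R(\rho)-\theta_R\leq J_R(\mu_n)-\theta_R$.

For the second inequality, let
\[
v_R(x)=n\log\frac{1+R^m}{1+|x|^m},\qquad s_R=\log(1+R^m).
\]
The function $v_R$ vanishes on $\partial B_R$ and differs from $\log\mu_n$ by a constant. The vector field
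\[
n|\nabla v_R|^{n-2}\nabla v_R=-n^nm^{n-1}\frac{x}{(1+|x|^m)^{n-1}}
\]
is $C^1$ and has divergence $-\beta\mu_n$. Integrating the last term of $H_n$ by parts, we get for every $u\in W_0^{1,n}(B_R)$
\begin{equation}\label{shift}
I_R(u)=\frac1\beta\ib|\nabla(u+v_R)|^n\dd x-\frac1\beta\ib|\nabla v_R|^n\dd x .
\end{equation}
The substitution $\sigma=\log(1+r^m)$ shows that
\begin{equation}\label{bubble}
\frac1\beta\ib|\nabla v_R|^n\dd x=\int_0^R\frac{m\,r^{m+n-1}}{(1+r^m)^n}\dd r=\Phi(s_R).
\end{equation}
Moreover $e^{v_R}=e^{s_R}|B_R|\,\mu_n/\theta_R$, so that
\begin{equation}\label{mass}
\log\frac1{|B_R|}\ib e^{u+v_R}\dd x=s_R+\delta,\qquad\text{where}\quad\delta=\log\frac1{\theta_R}\ib e^u\dd\mu_n .
\end{equation}
Lemma \ref{main}, applied to $v=u+v_R$, now yields
\begin{equation}\label{final}
I_R(u)\geq\Phi(s_R+\delta)-\Phi(s_R).
\end{equation}
For admissible $u$ we have $\delta=0$, and therefore $I_R(u)\geq0$.
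\end{proof}

\begin{rem}
No constraint on $u$ was used to obtain \eqref{final}. Since $\Phi$ is convex and $\Phi'(s_R)=\theta_R$, we also have
\begin{equation}\label{free}
I_R(u)\geq\theta_R\log\Big(\frac1{\theta_R}\ib e^u\dd\mu_n\Big)\qquad\forall u\in W_0^{1,n}(B_R).
\end{equation}
\end{rem}

\section{Extension to the whole space}\label{sec4}

We now recover the inequality of \cite{DD}, which is the main consequence drawn from the duality in \cite{ABG}. By the convexity of $z\mapsto|z|^n$ we have $H_n\geq0$, so its integral over $\R^n$ is well defined in $[0,\infty]$.

\begin{thm}{\bf (Onofri inequality on $\R^n$)}\label{whole}
For $n\geq2$ and $u\in W^{1,n}(\R^n)$,
\begin{equation}\label{onofri}
\frac1{\beta(n)}\int_{\R^n}H_n(u,\mu_n)\dd x+\int_{\R^n}u\dd\mu_n\geq\log\int_{\R^n}e^u\dd\mu_n ,
\end{equation}
with equality at $u=0$. The constant $\beta(n)$ cannot be increased, even if $u$ is restricted to $C^1_c(\R^n)$.
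\end{thm}

\begin{proof}
For $u\in C^1_c(\R^n)$, let $R\to\infty$ in \eqref{free}.

Next let $u\in W^{1,1}\cap W^{1,n}$, and choose $u_j\in C_c^1$ converging to $u$ in both norms and almost everywhere. As $\nabla\log\mu_n$ is bounded,
\[
|H_n(u_j,\mu_n)-H_n(u,\mu_n)|\leq C\big(1+|\nabla u_j|^{n-1}+|\nabla u|^{n-1}\big)|\nabla u_j-\nabla u| .
\]
The left side of \eqref{onofri} thus passes to the limit, and Fatou's lemma takes care of the right side.

For general $u\in W^{1,n}$ and $\varepsilon>0$, the function $u_\varepsilon=\operatorname{sign}(u)(|u|-\varepsilon)_+$ vanishes outside a set of finite measure, so it lies in $W^{1,1}\cap W^{1,n}$. It satisfies $|u_\varepsilon-u|\leq\varepsilon$. Also $H_n(u_\varepsilon,\mu_n)\leq H_n(u,\mu_n)$, because $\nabla u_\varepsilon$ is a.e.\ either $\nabla u$ or $0$. Hence \eqref{onofri} holds for $u$ with an error of at most $2\varepsilon$, and we let $\varepsilon\to0$.

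Finally, suppose that \eqref{onofri} holds on $C_c^1$ with some $b>0$ in place of $\beta$. The same approximation extends it to $W^{1,n}$. Test it on the usual concentrating family, $u(x)=v_R(Rx)-v_1(x)$ in $B_1$ and $u=0$ elsewhere, as $R\to\infty$. Since $0\leq v_R(Rx)\leq nm\log(1/|x|)$ in $B_1$, the integral $\int u\dd\mu_n$ stays bounded. The $n$-energy and the mean of $e^v$ are invariant under dilations, so \eqref{shift}--\eqref{mass} give
\[
I_1(u)=\Phi(s_R)-\Phi(s_1)\leq s_R,\qquad \int_{B_1}e^u\dd\mu_n=\theta_1e^{s_R-s_1}.
\]
Thus $(\beta/b)\,s_R\geq s_R-O(1)$, which forces $b\leq\beta$.
\end{proof}

\begin{rem}
For $n=2$, stereographic projection turns \eqref{onofri} into \eqref{sphere} for smooth functions that vanish near the North pole. Adding a constant to $u$ does not affect \eqref{sphere}, and smooth functions that are constant near the pole are dense in $H^1(\s^2)$. Fatou's lemma then gives \eqref{sphere} in general.
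\end{rem}

\begin{thebibliography}{99}

\bibitem{ABG} M. Agueh, S. Boroushaki, and N. Ghoussoub, {\em A dual Moser--Onofri inequality and its extensions to higher dimensional spheres}, Ann. Fac. Sci. Toulouse Math. (6) {\bf 26} (2017), 217--233; arXiv:1501.01267.

\bibitem{BCM} N. Borgia, S. Cingolani, and G. Mancini, {\em On the equivalence between an Onofri-type inequality by Del Pino--Dolbeault and the sharp logarithmic Moser--Trudinger inequality}, Calc. Var. Partial Differential Equations {\bf 64} (2025), Paper No. 80.

\bibitem{CC} L. Carleson and S.-Y. A. Chang, {\em On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. (2) {\bf 110} (1986), 113--127.

\bibitem{CL} W. Chen and C. Li, {\em Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. {\bf 63} (1991), 615--622.

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret, and C. Villani, {\em A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. {\bf 182} (2004), 307--332.

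\bibitem{DD} M. del Pino and J. Dolbeault, {\em The Euclidean Onofri inequality in higher dimensions}, Int. Math. Res. Not. (2013), 3600--3611; arXiv:1201.2162.

\bibitem{DEJ} J. Dolbeault, M. J. Esteban, and G. Jankowiak, {\em The Moser--Trudinger--Onofri inequality}, Chinese Ann. Math. Ser. B {\bf 36} (2015), 777--802.

\bibitem{FF} H. Federer and W. H. Fleming, {\em Normal and integral currents}, Ann. of Math. (2) {\bf 72} (1960), 458--520.

\bibitem{ghigi} A. Ghigi, {\em On the Moser--Onofri and Pr\'ekopa--Leindler inequalities}, Collect. Math. {\bf 56} (2005), 143--156.

\bibitem{lee} P.-H. Lee, {\em Proof of a Moser--Trudinger--Onofri inequality for submanifolds using optimal transport}, preprint, arXiv:2612.41813.

\bibitem{JLZ} J. Li and M. Zhu, {\em Sharp local embedding inequalities}, Comm. Pure Appl. Math. {\bf 59} (2006), 122--144.

\bibitem{SLZ} S. Li and M. Zhu, {\em A sharp inequality and its applications}, arXiv:0710.4324.

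\bibitem{mazya} V. Maz'ya, {\em Sobolev Spaces}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{moser} J. Moser, {\em A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. {\bf 20} (1971), 1077--1092.

\bibitem{onofri} E. Onofri, {\em On the positivity of the effective action in a theory of random surfaces}, Comm. Math. Phys. {\bf 86} (1982), 321--326.

\bibitem{ose} A. Os\k{e}kowski, {\em A new approach to Hardy-type inequalities}, Arch. Math. (Basel) {\bf 104} (2015), 165--176.

\bibitem{talenti} G. Talenti, {\em Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. (4) {\bf 110} (1976), 353--372.

\end{thebibliography}
\end{document}
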